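# Octagons From The OPE: Light-Cone Four-Point Functions In Planar $\mathcal N=4$ SYM At Any Loop Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the leading-twist OPE of four half-BPS operators over all Bethe states, for every spin and at arbitrarily high loop order. The operators may have different lengths. If the shortest bridge adjacent to the exchanged operator has length $\ell$, we show that through $\ell+1$ loops the result is a sum of products of octagons. This derives the light-cone octagon from the Bethe equations and the asymptotic structure constants, without assuming hexagonalization. We also resum the first wrapping correction. For four operators of dimension $K$, we find that Coronado's formula holds on the light cone through $K/2$ loops and fails at $K/2+1$ loops. We give the missing term in closed form for every even $K$.

## 1 Introduction and Summary

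The operator product expansion (OPE) builds a four-point function out of scaling dimensions and structure constants. In planar $\mathcal N=4$ SYM integrability supplies both, through the Beisert–Staudacher (BS) equations [1] and the hexagon formula of Basso, Komatsu and Vieira (BKV) [2]. The difficulty is the sum, which runs over infinitely many Bethe solutions [3].

Hexagonalization [4] proposes to sum over mirror particles instead. Coronado [5] used it to express polarized correlators of four long operators through one form factor, the octagon, which he evaluated in terms of ladder integrals. His formula for the *asymptotic* correlator $\mathbb A_K$ of operators of dimension $K$ was stated for loop orders below $K/2$. The octagon has since been bootstrapped [6], written as a determinant [7] and studied at finite coupling [8].

These developments concern long operators. At finite length, mirror particles on adjacent edges interact, and such terms have been computed only at the lowest orders [9]. In field theory the integrands are known to high order [10], but for generic operators they have been integrated only through three loops [11].

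The agreement of the two decompositions has so far rested mostly on checks. In [5] it was tested at nine loops for the lowest spins, by solving the Bethe equations numerically. The leading logarithms of the octagon were obtained from the dilatation operator in [12]. The closest work is that of Lefundes and Vieira [13], who summed all leading-twist Bethe states at tree level. They proposed that each skeleton graph has an OPE of its own, checked this in examples at one loop, and left the loop-level derivation open.

In this paper we carry out the sum at loop level. We take the symmetrized traces

$$
O_1\sim \mathrm{Tr}\,Z^{\ell_1}\bar X^{b},\quad O_2\sim \mathrm{Tr}\,Z^{\ell_2}X^{b},\quad O_3\sim \mathrm{Tr}\,\bar Z^{\ell_3}\bar Y^{b'},\quad O_4\sim \mathrm{Tr}\,\bar Z^{\ell_4}Y^{b'},
$$

with positive exponents and $\ell_1+\ell_2=\ell_3+\ell_4=L$. We label them so that $\ell\equiv\ell_1$ is the smallest $\ell_i$. The reduced correlator $G$ is defined by

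$$
\langle O_1O_2O_3O_4\rangle\propto\frac{G(z,\bar z)}{x_{12}^{2b}\,x_{34}^{2b'}\,x_{13}^{2\ell_1}\,x_{24}^{2\ell_4}\,x_{23}^{2(\ell_2-\ell_4)}},\qquad
z\bar z=\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2},\qquad v=(1-z)(1-\bar z)=\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}.
$$

It is normalized so that a planar tree graph with $l$ propagators between $O_1$ and $O_4$ contributes $v^{-l}$. When all six exponents equal $K/2$ we have $\mathbb A_K=(z\bar z)^{K/2}G$.

We work in the light-cone limit, where positive powers of $z$ are dropped from $G$ and $\log z$ is kept. Thus $v=1-\bar z$, and we set $r=\sqrt{z\bar z}$. Our identities hold order by order in $g^2$ and $\bar z$, with coefficients polynomial in $\log r$. There are three results.

**The sum over Bethe states.** Without wrapping, the OPE is a sum of $L$ terms $G_m$ with $-\ell_1\le m<\ell_2$, defined in (3.5). We prove that

$$
G_m=v^{-l_m}\prod_{n\in\mathbb Z}\mathsf O_{|m+\ell_1+nL|}\;\mathsf O_{|m-\ell_4+nL|}\;\mathsf O'_{|m+nL|}\;\mathsf O'_{|m+\ell_1-\ell_4+nL|}+O(g^{2\ell+4}).\tag{1.1}
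$$

Here $l_m$ is the length of $[m,m+\ell_1]\cap[0,\ell_4]$. The factor $\mathsf O_N$ is the light-cone octagon with bridge $N$, and the prime denotes $(z,\bar z)\to(\frac z{z-1},\frac{\bar z}{\bar z-1})$. Only finitely many factors matter at a given order.

**The first wrapping correction.** The bridge between $O_1$ and $O_2$ first contributes at $b+1$ loops, through the ladder integral $F_{b+1}$:

$$
\delta_bG=2g^{2b+2}\,(v^{-\ell}-1)\,\hat f_{b+1},\qquad \hat f_k=\bar z\,F_k(1,v).\tag{1.2}
$$

The same holds for $b'$. Together, (1.1) and (1.2) give $G$ through $\min(\ell,b,b')+1$ loops.

**The correlator beyond the octagon formula.** Let $\mathbb A_K^{\rm oct}$ be the expression of [5], recalled in (5.3). Then

$$
\frac{\mathbb A_K-\mathbb A_K^{\rm oct}}{(z\bar z)^{K/2}}=2g^{K+2}\Big[v^{-\frac K2}f_{\frac K2+1}+f'_{\frac K2+1}+2\big(v^{-\frac K2}-1\big)\hat f_{\frac K2+1}\Big]+O(g^{K+4}),\tag{1.3}
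$$

where $f_k$ is the light-cone limit of $\bar zF_k(z,\bar z)$. For $K=22$, which was taken to nine loops in [5], this gives twelve loops.

Equation (1.1) is a mathematical identity for the BS and BKV data. Its reading as a gauge theory correlator, and equations (1.2) and (1.3), rely on the standard hexagon description of three-point functions [2,14]. We do not treat subleading twists or the *simplest* correlator of [5].

### Outline

In section 2 we recall the octagon. In section 3 we rewrite the OPE as an integral over physical magnons of several species, and in section 4 we derive rules for closing the contours. In section 5 we use them to obtain (1.1)–(1.3). Section 6 compares the results with perturbative data, and section 7 concludes. The longer computations are in appendices A, B and C.

## 2 The octagon on the light cone

We write

$$
x(u)=\frac{u+\sqrt{u^2-4g^2}}{2g},\qquad \mathcal K(x,x')=\frac{x-x'}{1-xx'}.
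$$

A mirror bound state with index $a$ and rapidity $u$ is described by $U=x(u+\frac{ia}2)$ and $V=x(u-\frac{ia}2)$. Its measure and interaction are [5]

$$
\mu_a=\frac a{g^2}\frac{(UV)^2}{(1-U^2)(1-UV)^2(1-V^2)},\qquad
P_{jk}=\mathcal K(U_j,U_k)\,\mathcal K(U_j,V_k)\,\mathcal K(V_j,U_k)\,\mathcal K(V_j,V_k).
$$

We define

$$
\mathsf O_N(y,\varrho)=\sum_{n\ge0}\frac1{n!}\sum_{a_j\ge1}\int\prod_{j=1}^n\frac{du_j}{2\pi}\,y^{a_j}\mu_{a_j}\frac{\varrho^{2ig(U_j-1/V_j)}}{(U_jV_j)^N}\prod_{j<k}P_{jk}.\tag{2.1}
$$

At each order in $g^2$ the integrand is $\prod_j\varrho^{2iu_j-a_j}$ times a rational function with poles only at $u_j=\pm\frac{ia_j}2$. For $\varrho<1$ the integrals are given by the residues at $u_j=-\frac{ia_j}2$. Hence (2.1) is a power series in $g^2$, $y$ and $\log\varrho$.

After $u_j\to-u_j$, the asymptotic octagon $\tilde{\mathbb O}_N(z,\bar z)$ of [5] is (2.1) with $\varrho=r$ and with $y^a$ replaced by $(z+\bar z-z\bar z)\frac{z^a-\bar z^a}{z-\bar z}$. This weight tends to $\bar z^a$. The light-cone octagons in the two channels are therefore

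$$
\mathsf O_N=\mathsf O_N(\bar z,r),\qquad \mathsf O'_N=\mathsf O_N\big(-\bar z/v,\;r/\sqrt v\big).\tag{2.2}
$$

The ladder integrals [15] are

$$
\begin{aligned}
F_k(z,\bar z)&=\sum_{a\ge1}\frac{z^a-\bar z^a}{z-\bar z}\int\frac{du}{2\pi}\frac{a\,(z\bar z)^{iu-a/2}}{(u^2+a^2/4)^{k+1}}\\
&=\sum_{j=0}^k\frac{(2k-j)!\,(-\log z\bar z)^j}{k!\,(k-j)!\,j!}\,\frac{\mathrm{Li}_{2k-j}(z)-\mathrm{Li}_{2k-j}(\bar z)}{z-\bar z}.
\end{aligned}\tag{2.3}
$$

At each order $\mathsf O_N$ is a polynomial of uniform weight in the $f_k$ [5,7]. The first terms are

$$
\mathsf O_N=1+g^{2N+2}f_{N+1}+O(g^{2N+4}),\qquad \mathsf O_0=1+g^2f_1-2g^4f_2+O(g^6).\tag{2.4}
$$

The $f_k$ are algebraically independent, since each contains a new polylogarithm $\mathrm{Li}_{2k}(\bar z)$. The light-cone limit thus retains every coefficient in the ladder expansion of the octagon.

## 3 The OPE as a gas of physical magnons

### 3.1 The OPE data

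The leading-twist operators are $\mathrm{Tr}\,\mathcal D^SZ^L$. With $x^\pm=x(u\pm\frac i2)$, a magnon has $e^{ip}=x^+/x^-$ and $\gamma(u)=2ig(1/x^+-1/x^-)$. The hexagon form factor and measure are [2]

$$
h(u,u')=\frac{u-u'}{u-u'-i}\,\eta(u,u'),\qquad \mu(u)=\eta(u,u),
$$

$$
\eta(u,u')=\frac{(1-1/x^-x'^+)^2}{(1-1/x^-x'^-)(1-1/x^+x'^+)}\,\frac1{\sigma(u,u')}.\tag{3.1}
$$

The dressing phase [1] has the form

$$
\log\sigma(u,u')=\sum_{k,k'\ge1}\beta_{kk'}\,\pi_k(u)\,\pi_{k'}(u'),\qquad \pi_k=(x^+)^{-k}-(x^-)^{-k}.
$$

The coefficients $\beta_{kk'}=-\beta_{k'k}$ are imaginary and equal to $g^{k+k'}$ times a series in $g^2$. The sum converges at small $g$. We need nothing else about $\sigma$. For real rapidities $\overline{h(u,u')}=h(u',u)$.

Three properties follow directly from these expressions.

- **Rationality.** At each order in $g^2$, the functions $e^{\pm ip}$, $\gamma$ and $\eta^{\pm1}$ are polynomials in $1/(u\pm\frac i2)$ and $1/(u'\pm\frac i2)$.

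- **Large rapidity.** As $u\to\infty$, the functions $\gamma$, $\pi_k$ and $\mu-1$ are $O(u^{-2})$. Up to terms of that order,

$$
e^{ip}=1+\frac iu,\qquad h(u,u')=\frac1{h(u',u)}=1+\frac iu\Big(1+\frac{\gamma(u')}2\Big).\tag{3.2}
$$

- **Self-interaction.** The dressing phase cancels in the following product, where $u_{jk}=u_j-u_k$:

$$
\mathcal H(\mathbf u)\equiv\prod_j\mu(u_j)\prod_{j\ne k}h(u_j,u_k)=\prod_{j<k}\frac{u_{jk}^2}{u_{jk}^2+1}\;\exp\sum_{k\ge1}\frac1k\Big(\sum_j\pi_k(u_j)\Big)^2.\tag{3.3}
$$

The BS equations are $e^{i\phi_j}=1$, and $\mathcal N$ is their Gaudin determinant:

$$
e^{i\phi_j}=e^{ip_jL}\prod_{k\ne j}\frac{h(u_j,u_k)}{h(u_k,u_j)},\qquad \mathcal N=\Big|\det\frac{\partial\phi_j}{\partial u_k}\Big|.
$$

According to [2], the asymptotic OPE coefficient of a zero-momentum solution is $L\,\mathcal H\,\mathcal A_{\ell_1}\overline{\mathcal A_{\ell_4}}/\mathcal N$, where

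$$
\mathcal A_{\ell_i}=\sum_{\alpha\cup\bar\alpha=\mathbf u}\;\prod_{k\in\bar\alpha}\big(-e^{ip_k\ell_i}\big)\prod_{j\in\alpha,\,k\in\bar\alpha}\frac1{h(u_j,u_k)}.\tag{3.4}
$$

Every solution has $e^{iL\sum p_j}=1$. Summing $e^{im\sum p_j}$ over $L$ consecutive values of $m$ therefore produces both the factor $L$ and the zero-momentum condition. Following [13], we keep $m$ fixed and define

$$
G_m=\sum_{\mathbf u}\frac{\Phi_m}{\mathcal N}\,\bar z^S\,{}_2F_1(\ell_1+J,\ell_4+J;L+2J;\bar z),\qquad
\Phi_m=\mathcal H\,\mathcal A_{\ell_1}\overline{\mathcal A_{\ell_4}}\prod_jr^{\gamma(u_j)}e^{imp_j}.\tag{3.5}
$$

The hypergeometric function is the collinear block [16], with $J=S+\frac12\sum_j\gamma(u_j)$. The sum runs over all solutions with $S\ge0$ distinct finite roots, which are real in this sector.

### 3.2 From Bethe solutions to integrals

As in [13], a small twist $\vartheta$ turns descendants into ordinary Bethe solutions. In appendix A we show that they rebuild the block in (3.5) at every loop order, anomalous dimension included:

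$$
G_m=\lim_{\vartheta\to0^+}\sum_{M\ge0}\bar z^M\sum_{\substack{|\mathbf u|=M\\ e^{i\phi_j}=e^{i\vartheta}}}\frac{\Phi_m}{\mathcal N}.\tag{3.6}
$$

We also show there that $\Phi_m$ and its $g$-derivatives are $O\big(\prod_j(1+u_j^2)^{-1}\big)$.

Now give each root its own twist. Let $W(\theta_1,\dots,\theta_M)$ be the sum of $\Phi_m/\mathcal N$ over ordered real solutions of $e^{i\phi_j}=e^{i\theta_j}$. Since $\mathcal N$ is a Jacobian, the Fourier coefficients of $W$ are $\int\frac{d^Mu}{(2\pi)^M}\Phi_me^{in\cdot\phi}$.

We will see in section 4.2 that only finitely many of these are non-zero at a given order in $g^2$. At that order $W$ is a trigonometric polynomial, as a distribution on the torus.

Moreover $W$ is smooth in $(g,\theta)$ near $\theta_j=\vartheta$ when $0<\vartheta<2\pi/M$. No group of roots can escape to infinity there, because the product of their $e^{i\phi_j}$ would tend to one. Solutions with equal roots have $\Phi_m=0$. We may therefore evaluate the Fourier series at $\theta_j=\vartheta$ and let $\vartheta\to0$:

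$$
G_m=\sum_{M\ge0}\frac{\bar z^M}{M!}\sum_{n\in\mathbb Z^M}\int_{\mathbb R^M}\frac{d^Mu}{(2\pi)^M}\;\Phi_m\,e^{in\cdot\phi}.\tag{3.7}
$$

### 3.3 Species and levels

Expand the two sums over partitions in (3.7). Each magnon then has a *species* $s=(n,\epsilon,\epsilon')$. Here $n$ is its Fourier index, while $\epsilon,\epsilon'\in\{0,1\}$ equal one when it lies in $\bar\alpha$ in $\mathcal A_{\ell_1}$ and in $\overline{\mathcal A_{\ell_4}}$ respectively. The *exponent* and *level* of a species are

$$
N_s=m+nL+\epsilon\ell_1-\epsilon'\ell_4,\qquad q_s=2n+\epsilon-\epsilon'+1.
$$

A term in the integrand, including its power of $\bar z$, reads

$$
\prod_j\Big[-(-1)^{q_{s_j}}\,\bar z\,\mu(u_j)\,r^{\gamma(u_j)}e^{ip_jN_{s_j}}\Big]\prod_{j\ne k}h(u_j,u_k)^{A_{s_js_k}},\tag{3.8}
$$

where $A_{st}=1+n_s-n_t-(1-\epsilon_s)\epsilon_t-\epsilon'_s(1-\epsilon'_t)$. Equivalently,

$$
A_{st}-A_{ts}=q_s-q_t,\qquad A_{st}+A_{ts}=2-|\epsilon_s-\epsilon_t|-|\epsilon'_s-\epsilon'_t|.\tag{3.9}
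$$

Each level holds two species, and raising the level by two adds $L$ to the exponents:

| level | 0 | 1 | 2 |
|---|---|---|---|
| exponents | $m-\ell_2,\;\;m-\ell_4$ | $m+\ell_1-\ell_4,\;\;m$ | $m+\ell_1,\;\;m+\ell_3$ |

We read off the following facts.

1. An exponent at level $q+1$ exceeds one at level $q$ by one of the $\ell_i$, hence by at least $\ell$.
2. Magnons of one species interact through (3.3). The two species of a level do not interact with each other.
3. If $q_s>q_t$, then $A_{ts}\le0$, with equality when $q_s=q_t+1$. Since $A_{st}+A_{ts}\ge0$, the only pole coupling the two rapidities is at $u_s=u_t+i$.

## 4 Closing the contours

### 4.1 Prescriptions

The separate terms (3.8) do not decay at infinity. We regulate each magnon by one of

$$
\rho_\downarrow=(1+iu/R)^{-2},\qquad \rho_\uparrow=(1-iu/R)^{-2}.
$$

A species carrying $\rho_\downarrow$ is called *descending*, and its contours are closed in the lower half-plane. A species carrying $\rho_\uparrow$ is *ascending*.

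A *prescription* is specified by a cut $c\in\frac12\mathbb Z$. Levels above $c$ descend and levels below $c$ ascend. If $c$ is an integer, one species of level $c$ goes each way. We also allow an extra weight $\lambda_q^{1+\gamma(u)/2}$ for each magnon of level $q$.

In (3.7) we may insert $\rho_\downarrow$ when $n_j\ge0$ and $\rho_\uparrow$ when $n_j<0$, before expanding the partitions. By dominated convergence the limit $R\to\infty$ returns (3.7). Our starting point is therefore $c=0$ and $\lambda_q=1$.

In any prescription each term has a limit, and the regulators of different species can be removed in any order. To see this, use the identity

$$
\sum_{\rm permutations}\;\prod_{1\le j<k\le S}\frac{u_{jk}+i}{u_{jk}}=S!
$$

to replace $\frac{u_{jk}^2}{u_{jk}^2+1}$ by $\frac{u_{jk}}{u_{jk}-i}$ within each species. Number the magnons by decreasing level, with the descending ones first. By facts 2 and 3, all coupling denominators are then $u_j-u_k-i$ with $j<k$.

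Integrate the descending variables from first to last. They pick up poles only at $-\frac i2,-\frac{3i}2,\dots$ Then integrate the ascending ones from last to first. They pick up poles only at $\frac i2,\frac{3i}2,\dots$ The result is a finite combination of the regulators and their derivatives at these fixed points, which proves the claim.

### 4.2 Chains and loop counting

Call a species present in a term *extremal* if it descends and no higher level is present, or if it ascends and no lower level is present. The two cases are exchanged by $u\to-u$, so we describe the first.

Hold the other rapidities fixed. The integrand for the $S$ magnons of an extremal species is $\prod_{j<k}\frac{u_{jk}^2}{u_{jk}^2+1}$ times a symmetric function $E$. At each order in $g^2$, $E$ is a sum of products of decaying rational functions of one variable. By fact 3 their only pole in the lower half-plane is at $-\frac i2$. For such functions we show in appendix B that

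$$
\begin{aligned}
\frac1{S!}\int\prod_{j=1}^S\frac{du_j}{2\pi}\prod_{j<k}\frac{u_{jk}^2}{u_{jk}^2+1}\,E
=\sum_n\frac{(-1)^{S-n}}{n!}\sum_{a_1+\dots+a_n=S}\;\oint\prod_{j=1}^n\frac{dw_j}{2\pi}\,\det\Big[\frac1{a_j+i(w_j-w_k)}\Big]\,E .
\end{aligned}\tag{4.1}
$$

On the right, $E$ is evaluated on the *chains* $w_j,\,w_j-i,\dots,w_j-i(a_j-1)$. Each *head* $w_j$ runs clockwise on a small circle around $-\frac i2$. Rearrangements of this kind are familiar from nested contour integrals and from the clustering of structure constants [17].

Formula (4.1) leads to two estimates. In both we assume $N\ge0$ for the descending species concerned and $N\le0$ for the ascending ones.

**(a) A term with an extremal species $s$ is $O(g^{2|N_s|+2})$.**

On the circles the expansion in $g$ converges, so we can change variables. For one head put $\xi=gx^+(w)$, so that $w+\frac i2=\xi+g^2/\xi$. The Jacobian $1-g^2/\xi^2$ cancels the same factor in the denominator of $\mu(w)$. The momentum factor supplies $\xi^{N_s}$.

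Everything else depends on $\xi$ through $w$, through $g/x^+=g^2/\xi$, or through $1/(x^+x')=(g^2/\xi)/(gx')$. This includes the dressing phase, because of the power of $g$ in $\beta_{kk'}$. The integrand is thus $\xi^{N_s}$ times a power series in $\xi$, $g^2/\xi$ and $g^2$. A non-zero residue needs at least $N_s+1$ powers of $g^2/\xi$.

In particular, (a) shows that finitely many $n$ contribute to (3.7) at each order.

**(b) A term with two extremal species $s,t$ is $O(g^{2|N_s|+2|N_t|+4})+O(g^{2\ell+4})$.**

Apply (4.1) to both species. If they do not interact, the two costs add. Otherwise we may take $s$ descending and $t$ ascending, with heads parametrized by $\xi=gx^+(w)$ and $\xi'=gx^-(w')$. The costs still add unless the integrand contains $g^2/\xi\xi'$.

By (3.1), this combination appears in $h(w',w)$ and not in $h(w,w')$. It is therefore absent if $A_{ts}=0$.

If $A_{ts}<0$, then $N_s-N_t\ge2\ell$ by facts 1 and 3. By (a) the term is $O(g^{2\ell+4})$ unless $N_s=-N_t=\ell$. In that last case, $1/h(w',w)$ contains the factor

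$$
w'-w-i=(\xi'-\xi)(1-g^2/\xi\xi').
$$

It raises the power of $\xi$ or of $\xi'$ to $\ell+1$, and the argument for (a) gives $O(g^{2\ell+4})$.

### 4.3 Reversing a contour

Consider the gas of a single species with one-particle weight $\omega$,

$$
D_{\downarrow,\uparrow}[\omega]=\lim_{R\to\infty}\sum_{S\ge0}\frac1{S!}\int\prod_{j=1}^S\frac{du_j}{2\pi}\,\rho_{\downarrow,\uparrow}(u_j)\,\omega(u_j)\;\mathcal H(\mathbf u).
$$

Let $\omega$ be rational at each order in $g^2$, with no real poles. In appendix B we prove

$$
\omega=-y\Big(1+\frac{i\kappa}u+O(u^{-2})\Big)\quad\Longrightarrow\quad D_\downarrow[\omega]=(1-y)^\kappa\,D_\uparrow[\omega].\tag{4.2}
$$

At $g=0$ this is a form of the wall-crossing identity for vortex partition functions [18].

Apply (4.2) to a descending species $s$ of lowest level, at fixed content and rapidities of all other species. By (3.2) and (3.9),

$$
y=(-1)^{q_s}\bar z\,\lambda_{q_s},\qquad \kappa=N_s+\sum_{\text{other magnons }k}(q_s-q_{s_k})\Big(1+\frac{\gamma(u_k)}2\Big).
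$$

So making $s$ ascend moves the cut up by $\frac12$. It produces an overall factor $(1-y)^{N_s}$ and multiplies each $\lambda_q$ by $(1-y)^{q_s-q}$. Starting from $c=0$ we obtain the following cycle, with $e$ even:

| cut $c$ | $e$ | $e+\frac12$ | $e+1$ | $e+\frac32$ | $e+2$ |
|---|---|---|---|---|---|
| $\lambda_q$ | $1$ | $v^{e-q}$ | $v^{-1}$ | $v^{q-e-2}$ | $1$ |

We say that a level *touches the cut* if $|q-c|\le\frac12$. The table shows that such a level has $\lambda_q=1$ for even $q$ and $\lambda_q=1/v$ for odd $q$. Reversing a species therefore gives the overall factor $v^{N_s}$ at an even level and $v^{-N_s}$ at an odd level.

### 4.4 One species gives one octagon

For a species on its own, a chain of length $a$ becomes a mirror bound state of index $a$. In appendix C we show that for $N\ge0$

$$
D_\downarrow\big[-y\,\varrho^{\gamma}e^{ipN}\big]=D_\uparrow\big[-y\,\varrho^{\gamma}e^{-ipN}\big]=\mathsf O_N(y,\varrho).\tag{4.3}
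$$

In our gas $y=(-1)^q\bar z\lambda_q$ and $\varrho=r\sqrt{\lambda_q}$. Comparing with (2.2), a species that touches the cut gives $\mathsf O_{|N|}$ at an even level and $\mathsf O'_{|N|}$ at an odd level. We denote this factor by $\mathsf O[s]$. The product in (1.1) is exactly $\prod_s\mathsf O[s]$.

## 5 Polarized four-point functions at finite length

### 5.1 The sum over Bethe states

Start from $c=0$ and reverse, in order of increasing level, the descending species with $N_s<0$. Since $-\ell_1\le m<\ell_2$, the species that already ascend have $N_s<0$. Since $\ell_1\le\ell_3$, those of level two or more have $N_s\ge0$.

The only candidates for reversal have exponents $m-\ell_4$ at level zero, and $m+\ell_1-\ell_4$ and $m$ at level one. With $(x)_+=\max(x,0)$, they produce $v^{-l_m}$, where

$$
l_m=(\ell_4-m)_+-(\ell_4-\ell_1-m)_+-(-m)_+ .
$$

This is the length of $[m,m+\ell_1]\cap[0,\ell_4]$.

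A species now descends precisely when $N_s\ge0$. We work modulo $g^{2\ell+4}$ and sort the terms into four classes.

1. **Some species has $|N|>\ell$.** By fact 1, so does an extremal species. These terms drop out by (a).

2. **Otherwise, some species $s$ has $N_s=-\ell$.** The ascending species present have $-\ell\le N<0$. By fact 1 they lie on one level, which touches the cut, so $s$ is extremal. If any other species is present there is a second extremal one, and the term drops out by (b). What is left is $\mathsf O[s]-1$ for each such $s$.

3. **Otherwise, some species $s$ has $N_s=\ell$.** Identity (4.2) holds at fixed content of the other species. Within this class we may therefore make the species with $N=0$ ascend, and the prefactor does not change. The descending species present now have $0<N\le\ell$. The argument for class 2 applies with the directions exchanged and gives $\mathsf O[s]-1$ for each such $s$.

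4. **All species have $|N|<\ell$.** By fact 1 the descending ones lie on a single level touching the cut, and so do the ascending ones. All are extremal. Two of them interact only if their levels differ, in which case $|N_s|+|N_t|\ge\ell$. Such terms drop out by (b), and so does $(\mathsf O[s]-1)(\mathsf O[t]-1)$ by (2.4). This class gives $\prod_{|N_s|<\ell}\mathsf O[s]$.

Adding the classes,

$$
v^{l_m}G_m=\prod_{|N_s|<\ell}\mathsf O[s]+\sum_{|N_s|=\ell}\big(\mathsf O[s]-1\big)+O(g^{2\ell+4}).
$$

By (2.4) this equals $\prod_s\mathsf O[s]$ to the same accuracy, which proves (1.1). In particular, the dressing phase cancels from every leading-twist sum rule through $\ell+1$ loops.

### 5.2 The first wrapping correction

Wrapping on the bridges adjacent to the exchanged operator starts at $\ell+2$ loops, and wrapping in the spectrum starts later [14]. The opposite bridge multiplies the structure constant by [2,14]

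$$
1+g^{2b+2}\sum_{a\ge1}\int\frac{d\nu}{2\pi}\frac{a}{(\nu^2+a^2/4)^{b+2}}\,\frac{Q^{[a+1]}+Q^{[-a-1]}-Q^{[a-1]}-Q^{[1-a]}}{Q(i/2)}+O(g^{2b+4}).\tag{5.1}
$$

Here $Q(\nu)=\prod_j(\nu-u_j)$ and $Q^{[k]}=Q(\nu+\frac{ik}2)$.

At large spin (5.1) needs a regularization, and we use that of [14]. One replaces $Q(\nu)$ in the numerator by $e^{it\nu}$, evaluates the sum and integral to a function $\Psi_b(t)$, and applies $Q(-i\partial_t)$ at $t=0$. The numerator becomes $4e^{it\nu}\sinh\frac{at}2\sinh\frac t2$, so (2.3) gives

$$
\Psi_b(t)=e^{-t/2}(1-e^t)^2F_{b+1}(1,e^t)=\frac{2\sinh^2\frac t2}{b!\,(b+1)!}\int_0^\infty\frac{\tau^b\,d\tau}{\cosh\sqrt{\tau+t^2/4}-\cosh\frac t2}.
$$

The last form is the one-fold integral representation of the ladder [15]. It shows that $\Psi_b$ is even and analytic at $t=0$, with $\Psi_b(0)=0$.

Since (5.1) is linear in $Q(\nu)/Q(i/2)$, we need the tree-level sum (3.5) with an extra weight $\frac{u-\nu}{u-i/2}$ for each magnon. This weight is bounded and tends to one at infinity, so section 3 is unaffected. It shifts $\kappa$ in (4.2) by $\frac12+i\nu$.

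Reverse the same species as in section 5.1. The weight $e^{ipN}\frac{u-\nu}{u-i/2}$ has no pole in the lower half-plane if $N\ge0$, and none in the upper half-plane if $N\le-1$. By (4.1) every term with a magnon then vanishes, and only the overall factors remain.

The number of reversals at level zero minus the number at level one is $l_m-l_{m+1}$. The weighted sum is thus

$$
\sum_{m=-\ell_1}^{\ell_2-1}v^{-l_m+(\frac12+i\nu)(l_m-l_{m+1})}=\sum_{l=1}^{\ell}v^{\frac12-l}\big(v^{i\nu}+v^{-i\nu}\big)+(\text{independent of }\nu).\tag{5.2}
$$

Acting order by order in $\bar z$, the regularized operation (5.1) annihilates constants and sends $v^{\pm i\nu}$ to $\Psi_b(\log v)$. Hence

$$
\delta_bG=2g^{2b+2}\,\bar z^2F_{b+1}(1,v)\sum_{l=1}^\ell v^{-l},
$$

which is (1.2).

### 5.3 The *asymptotic* four-point function at $K/2+1$ loops

Set all six exponents to $\ell=K/2$. The light-cone limit of the formula of [5] is

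$$
\frac{\mathbb A_K^{\rm oct}}{(z\bar z)^{\ell}}=\sum_{l=0}^{\ell}(2-\delta_{l,0}-\delta_{l,\ell})\,v^{-l}\big(\mathsf O_l^2+\mathsf O'^{\,2}_{\ell-l}-1\big).\tag{5.3}
$$

With $l=\ell-|m|$, our result (1.1) reduces to

$$
G_m=v^{-l}\big(\mathsf O_l\,\mathsf O'_{\ell-l}\,\mathsf O_{2\ell-l}\,\mathsf O'_{\ell+l}\big)^2+O(g^{2\ell+4}).
$$

Since $(\mathsf O_l-1)(\mathsf O'_{\ell-l}-1)=O(g^{2\ell+4})$, the first two factors reproduce (5.3) graph by graph. The third factor matters only for $l=\ell$, where it adds $2g^{2\ell+2}v^{-\ell}f_{\ell+1}$. The fourth matters only for $l=0$, where it adds $2g^{2\ell+2}f'_{\ell+1}$. Adding two copies of (1.2) gives (1.3).

The correction never vanishes. Its highest power of $\log z$ multiplies $v^{-\ell}\mathrm{Li}_{\ell+1}(\bar z)+\mathrm{Li}_{\ell+1}(-\bar z/v)$, which grows like $v^{-\ell}$ as $v\to0$. So $K/2$ loops is the exact range of validity of (5.3).

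## 6 Perturbative data: a test of the new terms

**One loop.** Only factors with bridge zero contribute, and $f'_1=-f_1$. Take $L=7$ and $\ell_1=\ell_3=2$. For $m=-2,\dots,4$, the coefficients of $g^2f_1$ in $v^{l_m}G_m$ are

$$
2,\;0,\;-1,\;0,\;0,\;-1,\;0 .
$$

This is the pattern found in [13], where reproducing it was posed as the first test of a loop-level derivation.

**Two loops.** For $\ell_1=\ell_4=1$ this is the order at which the new terms enter. Equations (1.1), (1.2) and (2.4) give

$$
G\big|_{g^4}=\Big(\frac1v+\delta_{L,2}\Big)f_1^2+\frac{2\bar z}v\Big[(\delta_{b,1}+\delta_{b',1})\hat f_2-2f'_2+(1+\delta_{L,2})f_2\Big].\tag{6.1}
$$

In field theory the result is $2\bar z^2/v$ times a combination of the double boxes $h_{12;34}$, $h_{13;24}$, $h_{14;23}$ and the squared box. These reduce to $\hat f_2/\bar z$, $-f'_2/\bar z$, $f_2/\bar z$ and $f_1^2/\bar z^2$. Their coefficients at $z=0$ are as follows ([11], collected in section 3 of [19]):

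| dimensions | $L,\,b,\,b'$ | coefficients |
|---|---|---|
| $2,2,2,2$ | $2,\,1,\,1$ | $2,\;2,\;2,\;\frac{1+v}2$ |
| $2,k,k,2$ with $k\ge3$ | $k,\,1,\,1$ | $2,\;2,\;1,\;\frac12$ |
| $2,k,2k-2,k$ with $k\ge3$ | $k,\,1,\,k-1$ | $1,\;2,\;1,\;\frac12$ |

All three rows agree with (6.1).

**Three loops, $K=4$.** The two states with $L=4$ and $S=2$ have one-loop anomalous dimensions $\gamma_1=10\pm2\sqrt5$. The sum rules $\sum C^2=\frac75$ and $\sum C^2\gamma_1=8$ of [3] then imply $\sum C^2\gamma_1^3=320$. The coefficient of $g^6\bar z^2\log^3r$ in $G$ must therefore be $\frac{160}3$. Formula (5.3) gives $\frac{170}3$, and the correction (1.3) supplies the missing $-\frac{10}3$.

**Three loops, wrapping.** For $L=2$ and $b=b'=2$, two copies of (1.2) give $4g^6\bar z\hat f_3/v$, where

$$
\hat f_3=-20\zeta_5\log v-\tfrac13\zeta_3\log^3v+\dots
$$

Decomposing into blocks gives $80\zeta_5$ at spin two and $\frac43\zeta_3+\frac{200}{21}\zeta_5$ at spin four. These are the perturbative values in table 2 of [14].

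## 7 Conclusion and future directions

We have summed the leading-twist OPE over all Bethe states and obtained products of octagons. Mirror bound states arise as chains of physical magnons, and the tree-level propagators come from infinite rapidity. This turns the leading-twist part of the nine-loop test in [5] into an identity for all spins and arbitrarily high loop order. It also extends the light-cone correlator to operators of different lengths and to the first order at which the formula of [5] fails.

The accuracy of (1.1) cannot be improved in general. For $L=2$ the asymptotic three-loop structure constants contain $\zeta_3$ [14], whereas the octagons have rational Taylor coefficients. Adjacent wrapping enters at the same order, and it would be natural to include it in the gas (3.8).

Higher twists require nested Bethe equations with complex roots, to which section 3.2 does not apply. A finite-coupling version of the argument also remains open.

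## A Roots at infinity

**Sum over partitions.** The function (3.4) is symmetric and has at most simple poles at $u_j=u_k$, so these poles cancel. The same argument applies in the variables $1/u_j$. Hence $\mathcal A$ is analytic in small $g$ and in all real rapidities, infinity included. Adding one large root and using (3.2),

$$
\mathcal A_{\ell_i}(\mathbf u\cup\{u\})=-\frac iu\,(\ell_i+J)\,\mathcal A_{\ell_i}(\mathbf u)+O(u^{-2}).
$$

So $\mathcal A$ vanishes when any root is infinite, which gives the decay of $\Phi_m$ used in section 3.2. By analyticity we may iterate this for $k$ large roots $u'_j$:

$$
\mathcal A_{\ell_i}(\mathbf u\cup\mathbf u')\simeq\frac{(-i)^k(\ell_i+J)_k}{u'_1\cdots u'_k}\,\mathcal A_{\ell_i}(\mathbf u).\tag{A.1}
$$

**Counting solutions.** We use the convexity argument of [20]. For $M$ roots choose the branch which at $g=0$ is

$$
\phi_j=L(\pi-2\arctan2u_j)+\sum_{k\ne j}(\pi-2\arctan u_{jk}).
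$$

Put $\langle u\rangle=(u^2+\frac14)^{1/2}$. At $g=0$ the matrix $-\partial\phi_j/\partial u_k$ is $L\delta_{jk}/\langle u_j\rangle^2$ plus a positive semi-definite matrix. Loop corrections are $O(g^2/\langle u_j\rangle)$ in $\phi_j$ and $O\big(g^2/(\langle u_j\rangle\langle u_k\rangle)\big)$ in this matrix.

At small $g$ the symmetric part of the matrix is therefore positive definite. The map $\mathbf u\mapsto\phi$ is injective, and $0<\phi_j<2\pi(L+M-1)$.

A twisted solution with distinct roots has $\phi_j=2\pi I_j+\vartheta$, with distinct integers $0\le I_j\le L+M-2$. There are thus at most $\binom{L+M-1}M$ of them.

An untwisted solution with $S$ roots has $1\le I_j\le L+S-2$, and all $\binom{L+S-2}S$ choices occur. Indeed, at $g=0$ the vector $2\pi I_j-\phi_j$ is the gradient of a convex function. Its asymptotic slope is piecewise linear, and is fixed by the directions in which $k$ roots go together to $+\infty$ or to $-\infty$. Towards $+\infty$ the slope is $2\pi\big[\sum I_j-\binom k2\big]>0$, with the sum over those $k$ roots. The other direction follows from $u\to-u$. So the function has a minimum, and the implicit function theorem continues this solution to small $g$.

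**Descendants.** Take an untwisted solution and add $k=M-S$ roots $t_j/\vartheta$. By (3.2) their equations become, as $\vartheta\to0$,

$$
B_j\equiv1-\frac{L+2J}{t_j}-\sum_{j'\ne j}\frac2{t_j-t_{j'}}=0 .
$$

They state that $\mathcal P(t)=\prod_j(t-t_j)$ is annihilated by $\mathcal L=t\partial_t^2+(L+2J-t)\partial_t+k$. Hence $\mathcal P$ is a Laguerre polynomial and $\prod_jt_j=(L+2J)_k$.

The Jacobian is known [21] and can be found as follows. Varying $(\mathcal L\mathcal P)(t_j)=-t_jB_j\mathcal P'(t_j)$ shows that $t_j\,\partial B_j/\partial t_{j'}$ is similar to $\mathcal L$ acting on polynomials of degree below $k$. Its eigenvalues are $1,\dots,k$, so $\det\partial B/\partial t=k!/\prod_jt_j$.

The full Jacobian is block triangular at $\vartheta=0$. The implicit function theorem then gives a twisted solution whose finite roots and $t_j$ are analytic in $(g,\vartheta)$. Since

$$
\sum_{S\le M}\binom{L+S-2}S=\binom{L+M-1}M,
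$$

these are all the twisted solutions. For each of them $\mathcal N\simeq\mathcal N(\mathbf u)\,\vartheta^{2k}k!/\prod_jt_j$. Together with (A.1),

$$
\frac{\Phi_m}{\mathcal N}\;\longrightarrow\;\frac{\Phi_m(\mathbf u)}{\mathcal N(\mathbf u)}\,\frac{(\ell_1+J)_k(\ell_4+J)_k}{k!\,(L+2J)_k}.
$$

The last factor is the coefficient of $\bar z^k$ in the block. By joint analyticity the limit commutes with the expansion in $g$. This proves (3.6).

## B Two contour identities

Both proofs start from the Cauchy determinant

$$
\prod_{j<k}\frac{u_{jk}^2}{u_{jk}^2+1}=\det\Big[\frac1{1+i(u_j-u_k)}\Big].\tag{B.1}
$$

### B.1 Chains

Deform each contour into a small clockwise circle around $-\frac i2$ plus the line $\mathrm{Im}\,u=-\frac34$. The imaginary parts always differ by less than one, so no pole of (B.1) is crossed. Expand the determinant into cycles.

Consider a variable $u$ on the line, with predecessor $u'$ and successor $u''$ in its cycle. Closing its contour downwards gives, for positive integers $a$ and $a'$,

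$$
\int\frac{du}{2\pi}\frac{E(u)}{[a+i(u'-u)]\,[a'+i(u-u'')]}=\frac{E(u'-ia)}{a+a'+i(u'-u'')}.
$$

Repeating this attaches every line variable to the circle variable that precedes it, forming a chain. A cycle with no circle variable reduces to a single integral with no poles below the line, and vanishes.

There are $\binom Sn$ choices of the circle variables, and $(S-n)!$ ways to arrange the others into chains of given lengths. Each attachment changes the sign of the permutation. This gives (4.1).

### B.2 Reversal

First omit the exponential in (3.3). By (B.1), $\log D=\sum_{S\ge1}(-1)^{S-1}T_S/S$, where $T_S$ is the integral over one cycle of length $S$. Using $\frac1{1+iu}=\int_0^\infty d\tau\,e^{-\tau-i\tau u}$,

$$
T_S=\int_0^\infty\prod_{j=1}^Sd\tau_j\,e^{-\tau_j}\,(\hat\rho*\hat\omega)(\tau_j-\tau_{j-1}),\qquad \tau_0=\tau_S .
$$

Here

$$
\hat\omega(\tau)=\int\frac{du}{2\pi}e^{-i\tau u}\omega(u)=-y\,\delta(\tau)+\chi(\tau).
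$$

The function $\chi$ is bounded, and it is continuous except for the jump $\chi(0^+)-\chi(0^-)=-y\kappa$. The transform $\hat\rho$ is the probability density $R^2|\tau|e^{-R|\tau|}$. It is supported on $\tau<0$ for $\rho_\downarrow$ and on $\tau>0$ for $\rho_\uparrow$.

Expand $T_S$ in powers of $\chi$, noting that the differences $\tau_j-\tau_{j-1}$ add up to zero.

- The term without $\chi$ vanishes, because the differences cannot all have the same sign.
- In each of the $S$ terms with one $\chi$, its argument is positive for $\rho_\downarrow$ and negative for $\rho_\uparrow$. The term tends to $(-y)^{S-1}\chi(0^\pm)/S$.
- With two or more factors of $\chi$, their arguments vanish only on a set of measure zero. The limit is the same for both regulators.

Therefore $T_S^\downarrow-T_S^\uparrow=\kappa(-y)^S$, and summing over $S$ gives (4.2).

At each order in $g$, the exponential in (3.3) is a polynomial in sums $\sum_j\varphi(u_j)$ with rational $\varphi=O(u^{-2})$. Such insertions are generated by replacing $\omega$ with $\omega\,e^{\sum\varepsilon_\varphi\varphi}$ and differentiating in the $\varepsilon_\varphi$. This changes neither $y$ nor $\kappa$, so (4.2) holds with the full $\mathcal H$.

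In section 4.3 the weight $\omega$ also depends on the real rapidities of other magnons. They only translate some factors of $\omega$ and multiply others by bounded coefficients, so $\sup|\chi|$ is uniformly bounded. Each term above is bounded by powers of $|y|$ and $\sup|\chi|$, uniformly in $R$. The limit can thus be taken under the remaining regulated integrals.

## C From chains to mirror particles

The first equality in (4.3) follows from $u\to-u$. For the second, apply (4.1) and set

$$
U=x\big(w+\tfrac i2\big),\qquad V=x\big(w+\tfrac i2-ia\big)
$$

for each chain. Since $x^-(u)=x^+(u-i)$, the contributions of its members telescope:

$$
\prod e^{ip}=\frac UV,\qquad \sum\gamma=2ig\Big(\frac1U-\frac1V\Big),\qquad \sum\pi_k=U^{-k}-V^{-k}.
$$

The exponential in (3.3) becomes

$$
\prod_{j,k}\frac{(1-1/U_jV_k)^2}{(1-1/U_jU_k)(1-1/V_jV_k)}.
$$

The determinant in (4.1) is again of Cauchy type, because $a_j+i(w_j-w_k)=ig\,(V_j+1/V_j-U_k-1/U_k)$. The two combine through

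$$
\frac{(x+1/x)-(x'+1/x')}{(1-1/xx')^2}=-xx'\,\mathcal K(x,x').
$$

In particular, the diagonal factors are

$$
\frac{dw}{2\pi a}\,\frac{(1-1/UV)^2}{(1-1/U^2)(1-1/V^2)}=\frac{dU}{2\pi iU}\,\frac1{(V-1/V)\,\mathcal K(U,V)}.
$$

Each chain carries $(-1)^{a-1}(-y)^a=-y^a$, and we use this sign to orient its contour counterclockwise. At small $g$ we can shrink the contours to $|U_j|=2$:

$$
D_\downarrow=\sum_n\frac1{n!}\sum_{a_j}\oint\prod_j\frac{dU_j}{2\pi iU_j}\,\frac{y^{a_j}(U_j/V_j)^N\varrho^{2ig(1/U_j-1/V_j)}}{(V_j-1/V_j)\,\mathcal K(U_j,V_j)}\prod_{j<k}\frac{\mathcal K(U_j,U_k)\,\mathcal K(V_j,V_k)}{\mathcal K(U_j,V_k)\,\mathcal K(V_j,U_k)} .
$$

Now substitute $U_j\to1/U_j$. This leaves $V_j$ unchanged, since $V_j$ depends only on $U_j+1/U_j$. Using $\mathcal K(1/x,x')=\mathcal K(x,1/x')=1/\mathcal K(x,x')$,

$$
D_\downarrow=\sum_n\frac1{n!}\sum_{a_j}\oint_{|U_j|=\frac12}\prod_j\frac{dU_j}{2\pi iU_j}\,\frac{y^{a_j}\,\varrho^{2ig(U_j-1/V_j)}\,\mathcal K(U_j,V_j)}{(V_j-1/V_j)(U_jV_j)^N}\prod_{j<k}P_{jk}.\tag{C.1}
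$$

On the mirror side, $ia=g(U-V)(1-1/UV)$ implies

$$
\frac{du}{2\pi}\,\mu_a=-\frac{dU}{2\pi iU}\,\frac{\mathcal K(U,V)}{V-1/V}.
$$

Closing the contours of (2.1) in the lower half-plane therefore gives (C.1), but with $|U_j|=2$.

It remains to move the contours from radius $\frac12$ to radius $2$. We move them one at a time, with slightly different radii. Since $|V_j|\sim a_j/g$ is large, the only poles in the annulus are the simple poles at $U_jU_k=1$. At such a pole $U_j+1/U_j=U_k+1/U_k$, so exchanging $a_j$ and $a_k$ just exchanges $V_j$ and $V_k$.

The product of all the $\mathcal K$'s in (C.1) runs over all pairs from the list $U_1,V_1,\dots,U_n,V_n$. It is totally antisymmetric, which is the structure behind the Pfaffian formula of [7]. The remaining factors, including $y^{a_j+a_k}$, are symmetric under the exchange. The residues therefore cancel in the sum over $a_j$ and $a_k$, which proves (4.3).
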